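\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{uncorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\fin}{\mathrm{fin}}
\newcommand{\G}{\mathcal G}
\newcommand{\cc}{\mathfrak c}
\newcommand{\hq}{/\!/}
\newcommand{\sll}{\mathfrak{sl}_2}

\begin{document}

\title[Identities of cocommutative Hopf algebras]{Cocommutative Hopf algebras with
polynomial, nonmatrix and semigroup identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a cocommutative Hopf algebra over a field $K$ of characteristic $p>0$. For
perfect $K$, we prove that $H$ satisfies a polynomial identity if and only if it is a finite
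module over a Hopf subalgebra whose Hopf commutator subalgebra is finite-dimensional and
local. A conjecture of Kochetov follows. We then determine when $H$ satisfies a nonmatrix
identity, for arbitrary $K$, and when $H$ or its augmentation ideal satisfies a semigroup
identity, for infinite $K$. This extends theorems of Riley and Wilson on group algebras and
restricted enveloping algebras, and settles the cases that they left open.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Riley and Wilson \cite{RW1} determined the group algebras $K[G]$ and the restricted
enveloping algebras $u(L)$ in characteristic $p>0$ that satisfy a \emph{nonmatrix identity},
meaning a polynomial identity which fails in $M_2(K)$. Their two answers have the same form,
and they suggested that some class of Hopf algebras might admit a common generalization. We
prove one for the class of all cocommutative Hopf algebras.

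The arguments of \cite{RW1} rest on the descriptions, due to Passman \cite{Pa1,Pa2} and
Petrogradsky \cite{Pe}, of those $K[G]$ and $u(L)$ that satisfy some polynomial identity. For
general cocommutative Hopf algebras such a description has been available only in
characteristic $0$; see the survey \cite[Section 3]{BW}, which records the modular problem as
largely open even in the connected case. The closest results are those of Bahturin and
Petrogradsky \cite{BP} on the smash products $U(L)\#K[G]$ and $u(L)\#K[G]$, and of Kochetov
\cite{Ko} on connected Hopf algebras with reduced dual. Most of this paper is devoted to
solving this problem.

Throughout, $H$ is a cocommutative Hopf algebra over a field $K$, with augmentation ideal
$\omega(H)$ and commutator ideal $\gamma^2(H)$. The adjoint action and the Hopf commutator are
$$h\cdot a=\sum h_1aS(h_2),\qquad \{a,b\}=\sum a_1b_1S(a_2)S(b_2).$$
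We write $\{A,B\}$ for the span of all $\{a,b\}$ with $a\in A$ and $b\in B$, and $H'$ for the
subalgebra generated by $\{H,H\}$. The \emph{index} of a Hopf subalgebra $A$ is
$[H:A]=\dim H/H\omega(A)$. A subspace is \emph{normal} if it is stable under the adjoint
action. For a normal Hopf subalgebra $A$ we put $H\hq A=H/H\omega(A)$. Finally,
$H_\fin=\{a\in H\mid \dim H\cdot a<\infty\}$.

\begin{theorem}\label{PI}
Let $H$ be a cocommutative Hopf algebra over a perfect field of characteristic $p>0$. Then
the following are equivalent\textup{:}
\begin{enumerate}
\item $H$ satisfies a polynomial identity\textup{;}
\item $H$ has a Hopf subalgebra $A$ of finite index such that $A'$ is finite-dimensional and
$\omega(A')$ is nilpotent\textup{;}
\item $H$ has a Hopf subalgebra $A$ of finite index such that $\gamma^2(A)$ is nilpotent.
\end{enumerate}
\end{theorem}

Condition (i) is unaffected by extension of scalars, so this decides the question over every
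field of characteristic $p$. Examples~\ref{e:normal} and~\ref{e:perfect} show that in (ii)
one can neither ask for $A$ to be normal nor allow the field to be imperfect. The main step is
the following result, which holds in every characteristic. At the end of Section~\ref{s:PI}
we deduce from it a conjecture of Kochetov \cite{Ko} on smash products.

\begin{theorem}\label{finite}
If a cocommutative Hopf algebra $H$ over any field satisfies a polynomial identity, then
$H_\fin$ has finite index and $\{H_\fin,H_\fin\}$ is finite-dimensional.
\end{theorem}

The generalization of \cite[Theorems 1.1 and 1.2]{RW1} does not need a perfect field.

\begin{theorem}\label{nonmatrix}
Let $H$ be a cocommutative Hopf algebra over a field of characteristic $p>0$. Then the
following are equivalent\textup{:}
\begin{enumerate}
\item $H$ satisfies a nonmatrix identity\textup{;}
\item $\omega(H)$ satisfies a nonmatrix identity\textup{;}
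\item $H$ has a normal Hopf subalgebra $A$ with $H\hq A$ and $A'$ finite-dimensional, and
$\omega(H')$ is nil of bounded index\textup{;}
\item $\gamma^2(H)$ is nil of bounded index.
\end{enumerate}
\end{theorem}

Riley conjectured (see \cite[Section 1]{RW1}) that (i) implies (iv) for all algebras of
characteristic $p$, and that (i) is preserved by tensor products. Over infinite fields the
first conjecture follows from Samoilov's theorem \cite{Sa} that the radical of a relatively
free algebra is nil of bounded index. Our proof does not use that theorem, and it gives both
statements for cocommutative Hopf algebras over finite fields as well.

We turn next to \emph{semigroup identities}, that is, identities equating two distinct
monomials. Over an infinite field, a unital algebra satisfies one if and only if it satisfies
an Engel identity $[x,{}_my]=0$ \cite{RW2}. Condition (iii) below extends the structural part
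of \cite[Theorems 1.3 and 1.4]{RW1}.

\begin{theorem}\label{Engel}
Let $H$ be a cocommutative Hopf algebra over an infinite field of characteristic $p>0$. Then
the following are equivalent\textup{:}
\begin{enumerate}
\item $H$ satisfies a semigroup identity\textup{;}
\item $H$ satisfies an Engel identity\textup{;}
\item $H$ satisfies a nonmatrix identity and has a central Hopf subalgebra $Z$ such that
$\omega(H\hq Z)$ is nil of bounded index.
\end{enumerate}
\end{theorem}

For augmentation ideals, \cite[Theorems 1.7 and 1.8]{RW1} exclude restricted Lie algebras
when $p=2$, and groups with $2$-torsion when $p>2$. The next theorem removes both
restrictions. Here $\bar K$ is an algebraic closure of $K$.

\begin{theorem}\label{omega}
Let $H$ be a cocommutative Hopf algebra over an infinite field $K$ of characteristic $p>0$.
Then $\omega(H)$ satisfies a semigroup identity if and only if one of the following
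holds\textup{:}
\begin{enumerate}
\item $H$ satisfies an Engel identity\textup{;}
\item $\bar K\otimes H$ has a normal Hopf subalgebra $P$ of index $2$ such that $\omega(P)$
is nil of bounded index.
\end{enumerate}
\end{theorem}

In particular, $\omega(K[D_{2p}])$ satisfies a semigroup identity, where $D_{2p}$ is the
dihedral group of order $2p$. This was predicted in \cite[Section 4]{RW1}.

\section{Polynomial identities}\label{s:PI}

This section contains the proofs of Theorems~\ref{PI} and~\ref{finite}. The field $K$ is
arbitrary until the last subsection.

The proof of Theorem~\ref{finite} is modelled on two results about groups: Passman's
$\Delta$-method \cite{Pa1}, and the theorem of Curzio, Longobardi, Maj and Robinson
\cite{CLMR} that a group in which every product of $n$ elements can be reordered is
finite-by-abelian-by-finite. We work with the grouplike elements of $R\otimes H$ for all
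commutative algebras $R$. A condition on such elements is expressed by an ideal of $R$, and a
disjunction of conditions is replaced by a product of ideals.

\subsection*{Background}
We use two standard results.

\smallskip
(F1) Over an algebraically closed field, $H$ is pointed and $H=H^0\#K[\Gamma]$, where $H^0$
is the connected component of $1$ and $\Gamma$ is the group of grouplike elements
\cite[Section 5.6]{Mo}. A pointed Hopf algebra is free over each of its Hopf subalgebras
\cite{Ra}. It follows that, over any field, the index is multiplicative, and $[H:A]$ is finite
exactly when $H$ is a finitely generated right $A$-module.

\smallskip
(F2) The map $A\mapsto H\omega(A)$ is a bijection from the normal Hopf subalgebras of $H$ to
its Hopf ideals. If $\pi\colon H\to H\hq A$ is the quotient map, then
$A=\{h\mid\sum h_1\otimes\pi(h_2)=h\otimes1\}$ \cite{Ne}. In particular, $A$ contains every
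subcoalgebra $C$ with $\pi(C)\subseteq K$.

\smallskip
The space $W=\{H,H\}$ is a normal subcoalgebra stable under $S$, so $H'$ is a normal Hopf
subalgebra. If $A$ is a normal Hopf subalgebra of $H$, then so is $A'$. We have
$$ha=\sum(h_1\cdot a)h_2,\qquad h\cdot a=\sum\{h,a_1\}a_2,\qquad
ab=\sum\{a_1,b_1\}b_2a_2.$$
Every normal subspace $X$ satisfies $HX=XH$. Putting $W^+=W\cap\omega(H)$, we obtain
\begin{equation}\label{powers}
\gamma^2(H)^k=H\omega(H')^k=H(W^+)^k\qquad(k\ge1).
\end{equation}

For a left $H$-module $M$, let $M_\fin$ be the sum of its finite-dimensional submodules. Both
parts of the next lemma are known; the argument is essentially that of \cite{KLNY}.

\begin{lemma}\label{finpart}
\begin{enumerate}
\item $H_\fin$ is a normal Hopf subalgebra. Each of its finite subsets lies in a
finite-dimensional normal subcoalgebra stable under $S$.
\item If $H$ acts by left multiplication on an infinite-dimensional quotient Hopf algebra
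$Q$, then $Q_\fin=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be $H$ with the adjoint action, or $Q$ with left multiplication. In both cases
$\Delta\colon M\to M\otimes M$ is a module map. Let $U$ be a finite-dimensional submodule.
The subcoalgebra $C$ generated by $U$ is the least subspace with
$\Delta(U)\subseteq C\otimes M$. It is a finite-dimensional submodule, because
$$(h\otimes1)\Delta(u)=\sum(1\otimes S(h_2))\Delta(h_1u)\in C\otimes M\qquad(u\in U).$$
Multiplication and $S$ commute with the adjoint action, so (i) follows. In case (ii), $C$ is
a left ideal. If $C\neq0$, choose $c\in C$ with $\varepsilon(c)=1$. Then
$1=\sum S(c_1)c_2\in C$, so $C=Q$, which is impossible.
\end{proof}

\subsection*{Points}
The letter $R$, with or without decoration, denotes a commutative unital $K$-algebra. Let
$\G(R)$ be the group of grouplike elements of the Hopf $R$-algebra $R\otimes H$; we call them
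\emph{points}. This group acts on $R\otimes M$ for each $H$-module $M$, and on the adjoint
module it acts by conjugation. For a subspace $F\subseteq H$, put
$F(R)=\G(R)\cap(R\otimes F)$.

If $C$ is a nonzero finite-dimensional subcoalgebra with basis $(c_k)$, then $C^*$ is
commutative and $\xi_C=\sum c_k^*\otimes c_k$ lies in $C(C^*)$. We call $\xi_C$ the
\emph{generic point} of $C$. Every element of $C(R)$ is the image of $\xi_C$ under an algebra
map $C^*\to R$.

For a subspace $F$ of a vector space $M$, let $F^\perp\subseteq M^*$ be its annihilator.
Given $v\in R\otimes M$, let $\cc(v;F)$ be the ideal of $R$ generated by the elements
$\lambda(v)$ with $\lambda\in F^\perp$. This is the least ideal modulo which $v$ lies in
$R\otimes F$. It decreases as $F$ grows, and its formation commutes with algebra maps
$R\to R'$.

For $x=(x_1,\dots,x_n)\in\G(R)^n$ and $\sigma\in\mathrm{Sym}(n)$, put
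$$w_\sigma(x)=x_{\sigma(1)}\cdots x_{\sigma(n)}(x_1\cdots x_n)^{-1}.$$

\begin{lemma}\label{rewrite}
If $H$ satisfies a polynomial identity, then there is an $n\ge2$ such that
\begin{equation}\label{product}
\prod_{\sigma\ne1}\cc(w_\sigma(x);K)=0\qquad\text{for all $R$ and all }x\in\G(R)^n.
\end{equation}
\end{lemma}

\begin{proof}
Take a multilinear identity of $H$ in which $x_1\cdots x_n$ has coefficient $1$. It holds in
$R\otimes H$, and gives a relation $1+\sum_{\sigma\ne1}\alpha_\sigma w_\sigma=0$, where
$w_\sigma=w_\sigma(x)$. Choose $f_\sigma\in H^*$ with $f_\sigma(1)=0$, and put
$$f=\prod_{\sigma\ne1}\bigl(f_\sigma(w_\sigma)\otimes\varepsilon-1\otimes f_\sigma\bigr)
\in R\otimes H^*.$$
Evaluation at a point is an algebra map $R\otimes H^*\to R$, so $f(w_\sigma)=0$ for all
$\sigma\neq1$. The relation now yields $0=f(1)=\prod_{\sigma\ne1} f_\sigma(w_\sigma)$.
\end{proof}

\subsection*{The index of the finite part}
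The following lemma takes the place of B.~H.~Neumann's lemma on coverings of a group by
cosets.

\begin{lemma}\label{minor}
Let $U$ and $F$ be finite-dimensional subspaces of an $H$-module $M$, with $U\cap M_\fin=0$,
and let $u_1,\dots,u_d$ be a basis of $U$. Then there exist $R$, $y\in\G(R)$ and
$\lambda_1,\dots,\lambda_d\in F^\perp$ such that $\det(\lambda_i(yu_j))\ne0$.
\end{lemma}

\begin{proof}
By an \emph{$F$-minor of size $r$} we mean a determinant
$\det(\lambda_i(yu_{j_l}))_{1\le i,l\le r}$, for any $R$, any $y\in\G(R)$, any
$\lambda_i\in F^\perp$ and any $j_1<\dots<j_r$. A minor of size $0$ equals $1$.

Suppose that the conclusion fails. Let $r\ge0$ be least such that, for some
finite-dimensional subspace $F$, all $F$-minors of size $r+1$ vanish. Then $r<d$. Fix such an
$F$. By multilinearity, these minors still vanish when the $\lambda_i$ are allowed to be
$R$-linear maps $R\otimes M\to R$ that annihilate $F$.

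The set $F_0=\{m\in M\mid Hm\subseteq F\}$ is a finite-dimensional submodule. Since
$\dim F<\infty$, there is a finite-dimensional subcoalgebra $D$ containing $1$ such that
$F_0=\{m\mid Dm\subseteq F\}$. Put $F'=S(D)F$. By the minimality of $r$, some $F'$-minor of
size $r$ is nonzero. After renumbering, write it as
$\delta=\det(\lambda_i(yu_j))_{i,j\le r}\in R$. Define $u\in R\otimes U$ by expanding
$$u=\det\begin{pmatrix}
\lambda_1(yu_1)&\cdots&\lambda_1(yu_{r+1})\\
\vdots&&\vdots\\
\lambda_r(yu_1)&\cdots&\lambda_r(yu_{r+1})\\
u_1&\cdots&u_{r+1}\end{pmatrix}$$
along the last row. The coefficient of $u_{r+1}$ is $\delta$, so $u\ne0$.

Now work over $R\otimes D^*$ and put $\xi=\xi_D$. For $\mu\in F^\perp$, the element
$\mu(\xi yu)$ is the minor of size $r+1$ formed from the point $\xi y$ and the functionals
$$\lambda_1\circ\xi^{-1},\ \dots,\ \lambda_r\circ\xi^{-1},\ \mu.$$
These all annihilate $F$, because $\xi^{-1}F\subseteq D^*\otimes F'$. Hence $\mu(\xi yu)=0$.
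It follows that $Dyu\subseteq R\otimes F$, so $yu\in R\otimes F_0$. Since $F_0$ is a
submodule, $u\in R\otimes(F_0\cap U)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{move}
For $1\le j\le k$, let $M_j$ be an $H$-module, let $F_j\subseteq M_j$ be a finite-dimensional
subspace, and let $v_j\in R\otimes M_j$. Then there exist $R'$, $y\in\G(R')$ and
$0\ne\delta\in R'$ such that, in $R\otimes R'$,
$$\Bigl(\prod_j\cc(v_j;(M_j)_\fin)\Bigr)\otimes\delta\ \subseteq\ \prod_j\cc(yv_j;F_j).$$
\end{lemma}

\begin{proof}
Write $v_j=v_j'+v_j''$ with $v_j'\in R\otimes U_j$ and $v_j''\in R\otimes N_j$. Here $N_j$ is
a finite-dimensional submodule, and $U_j$ is a finite-dimensional subspace meeting
$(M_j)_\fin$ trivially. The coordinates of $v_j'$ generate $\cc(v_j;(M_j)_\fin)$. We may
enlarge $F_j$ so that it contains $N_j$. Then $\lambda(yv_j)=\lambda(yv_j')$ for all points
$y$ and all $\lambda\in F_j^\perp$.

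Apply Lemma~\ref{minor} to the subspaces $\bigoplus U_j$ and $\bigoplus F_j$ of
$\bigoplus M_j$. By multilinearity, we may assume that each $\lambda_i$ is supported on a
single summand. As the determinant is nonzero, the matrix is block diagonal with square
blocks, after reordering its rows. Let $\delta_j$ be the determinant of the $j$th block, so
that $\delta=\prod\delta_j\ne0$. By Cramer's rule, the product of $\delta_j$ with any
coordinate of $v_j'$ lies in $\cc(yv_j;F_j)$. Now multiply over $j$.
\end{proof}

\begin{proposition}\label{index}
If \eqref{product} holds, then $H_\fin$ has finite index.
\end{proposition}

\begin{proof}
Suppose that $Q=H\hq H_\fin$ is infinite-dimensional, and denote images in $Q$ by bars. For
$\sigma\ne1$, let $i=i(\sigma)$ be the largest index moved by $\sigma$. Then
$$w_\sigma=b_\sigma\,(x_ia_\sigma x_i^{-1})\,(x_1\cdots x_{i-1})^{-1},$$
where $a_\sigma$ and $b_\sigma$ are products of distinct variables among $x_1,\dots,x_{i-1}$,
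and $a_\sigma$ is not empty. Let $j(\sigma)$ be the largest index that occurs in $a_\sigma$.

We construct inductively algebras $K=R_0\subseteq R_1\subseteq\dots\subseteq R_n$ and points
$x_i\in\G(R_i)$ such that the ideal
$$\Pi_i=\prod_{i(\sigma)\le i}\cc(w_\sigma;K)
\prod_{j(\sigma)\le i<i(\sigma)}\cc(a_\sigma;H_\fin)$$
of $R_i$ is nonzero. For $i=n$ this contradicts \eqref{product}.

We have $\Pi_0=K$. Assume that $\Pi_{i-1}\ne0$, and apply Lemma~\ref{move} over $R_{i-1}$ to
the following triples $(M,v,F)$.
\begin{itemize}
\item For each $\sigma$ with $i(\sigma)=i$, take the adjoint module $H$, the vector
$a_\sigma$, and a finite-dimensional $F_\sigma$ such that
$b_\sigma^{-1}x_1\cdots x_{i-1}\in R_{i-1}\otimes F_\sigma$.
\item For each $\sigma$ with $j(\sigma)=i$, write $a_\sigma=s_\sigma x_it_\sigma$, where
$s_\sigma$ and $t_\sigma$ involve only earlier variables. Take the module $Q$, the vector
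$\bar t_\sigma$, and a finite-dimensional $F_\sigma$ such that
$\bar s_\sigma^{-1}\in R_{i-1}\otimes F_\sigma$.
\end{itemize}
With $R'$, $y$ and $\delta$ as in that lemma, put $R_i=R_{i-1}\otimes R'$ and $x_i=y$. In the
two cases we have, respectively,
$$\cc(x_ia_\sigma x_i^{-1};F_\sigma)\subseteq\cc(w_\sigma;K),\qquad
\cc(x_i\bar t_\sigma;F_\sigma)\subseteq\cc(a_\sigma;H_\fin).$$
Indeed, modulo the ideal on the right we have $w_\sigma=1$ in the first case and
$\bar a_\sigma=1$ in the second. Moreover $\cc(\bar t_\sigma;Q_\fin)=R_{i-1}$, since
$Q_\fin=0$ and $\varepsilon(\bar t_\sigma)=1$. Lemma~\ref{move} therefore gives
$0\ne\Pi_{i-1}\otimes\delta\subseteq\Pi_i$.
\end{proof}

\subsection*{Commutators in the finite part}
The induction in the next proof is an analogue of the one behind Brown's lemma on piecewise
syndetic sets \cite{Br}.

\begin{proposition}\label{commutators}
If \eqref{product} holds and $H=H_\fin$, then $\{H,H\}$ is finite-dimensional.
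\end{proposition}

\begin{proof}
Call a subcoalgebra \emph{admissible} if it is finite-dimensional, normal and stable under
$S$. If $F$ is admissible, then $F(R)$ is closed under inversion and under conjugation by
$\G(R)$. By Lemma~\ref{finpart}, every finite subset of $H$ lies in an admissible
subcoalgebra.

Suppose that $\{H,H\}$ is infinite-dimensional. We claim that, for every set $\Sigma$ of
nonidentity permutations and every finite-dimensional subspace $F$, there exist $R$ and
$x\in\G(R)^n$ such that
$$\prod_{\sigma\in\Sigma}\cc(w_\sigma(x);F)\ne0.$$
Taking $F=K$ will then contradict \eqref{product}.

The claim is trivial for empty $\Sigma$. Let $(\Sigma,F)$ be a counterexample with $|\Sigma|$
least. We may enlarge $F$ so that it is admissible. Choose an admissible $C$ with
$\{C,C\}\not\subseteq F^4$. Fix $\tau\in\Sigma$, and indices $i>j$ such that $x_i$ precedes
$x_j$ in the word $x_{\tau(1)}\cdots x_{\tau(n)}$. By minimality there exist $R$,
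$x\in\G(R)^n$ and
$$0\ne\rho\in\prod_{\sigma\in\Sigma\setminus\{\tau\}}\cc(w_\sigma(x);C^2FC^2).$$

Put $R'=R\otimes C^*\otimes C^*$, and let $\xi,\xi'\in C(R')$ be the two generic points. For
$c,c'\in C(R')$, obtain $x[c,c']$ from $x$ by replacing $x_i$ with $cx_i$ and $x_j$ with
$c'x_j$. Then $w_\sigma(x)$ arises from $w_\sigma(x[c,c'])$ on multiplying it on each side by
two elements of $C(R')$. Hence
$$\cc(w_\sigma(x);C^2FC^2)\subseteq\cc(w_\sigma(x[\xi,\xi']);F)\qquad(\sigma\in\Sigma).$$
Since $(\Sigma,F)$ is a counterexample, $\rho$ annihilates $\cc(w_\tau(x[\xi,\xi']);F)$. So
this ideal lies in $\operatorname{Ann}_R(\rho)\otimes C^*\otimes C^*$.

Replace $R$ by the nonzero algebra $R/\operatorname{Ann}_R(\rho)$. Then
$w_\tau(x[\xi,\xi'])\in F(R')$. Applying $R$-algebra endomorphisms of $R'$, we obtain
$$w(c,c'):=w_\tau(x[c,c'])\in F(R')\qquad\text{for all }c,c'\in C(R').$$
We may assume that $C$ was chosen to contain $1$. Put $w=w(1,1)$. Moving $c$ and $c'$ to the
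left in each of the two products that make up $w_\tau$ gives
$$w(c,c')=st\,w\,s_1^{-1}t_1^{-1}.$$
Here $s,s_1$ are conjugates of $c$, and $t,t_1$ are conjugates of $c'$, by elements that
depend only on $x$. In particular $w(c,1)=sws_1^{-1}$ and $w(1,c')=twt_1^{-1}$, whence
$$sts^{-1}t^{-1}=w(c,c')\,w(1,c')^{-1}\;t\,w\,w(c,1)^{-1}t^{-1}\in R'\otimes F^4.$$
As $C$ is normal, we can choose $c$ and $c'$ so that $s=\xi$ and $t=\xi'$. The left side is
then $\sum_{k,l}(1\otimes c_k^*\otimes c_l^*)\otimes\{c_k,c_l\}$. Since $R\ne0$, we conclude
that $\{C,C\}\subseteq F^4$, contrary to the choice of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
By Lemma~\ref{rewrite}, we may apply Proposition~\ref{index} to $H$ and
Proposition~\ref{commutators} to the Hopf algebra $H_\fin$.
\end{proof}

\subsection*{Perfect fields}
For the rest of this section, $K$ is perfect of characteristic $p>0$. The
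\emph{Verschiebung} is the $p^{-1}$-semilinear map $V\colon H\to H$ determined by
$$f(V(h))^p=f^p(h)\qquad(f\in H^*,\ h\in H).$$
It is defined for every cocommutative coalgebra, and is compatible with coalgebra maps, tensor
products and extension of scalars to $\bar K$. Hence it respects all the Hopf operations. It
fixes grouplike elements. If $C$ is a finite-dimensional subcoalgebra, then $V^r(C)$ lies in
the coradical for large $r$, because the radical of $C^*$ is nilpotent.

\begin{lemma}\label{versch}
If $B$ is a connected cocommutative Hopf algebra whose primitive elements form a space of
finite dimension $d$, then $[B:V^r(B)]$ is finite for every $r$.
\end{lemma}

\begin{proof}
Let $B_s$ be the largest subcoalgebra with $V^s(B_s)=K$. The $B_s$ form an ascending chain of
Hopf subalgebras with union $B$. The dual of a finite-dimensional subcoalgebra of $B_s$ is a
commutative algebra generated by at most $d$ elements, each with $p^s$th power zero. So
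$\dim B_s\le p^{sd}$. By (F2), the kernel of $V^r$ on $B_s$ is $B_s\omega(B_r)$ for $s\ge r$.
Therefore
$$[B_s:V^r(B_s)]=\dim B_s/\dim V^r(B_s)=\dim B_r.$$
It follows that the image of every $B_s$ in $B/B\omega(V^r(B))$ has dimension at most
$\dim B_r$.
\end{proof}

Let $C$ be a normal subspace of $H$, with centralizer $Y$. The largest subcoalgebra contained
in $Y$ is $Z_H(C)=\Delta^{-1}(Y\otimes H)$, and its formation commutes with extension of
scalars. Products, inverses and conjugates of points that centralize $C$ again centralize
$C$. Applying this to generic points shows that $Z_H(C)$ is a normal Hopf subalgebra.

\begin{proof}[Proof of Theorem~\ref{PI}]
Condition (ii) implies (iii) by \eqref{powers}. If (iii) holds, then by (F1) the algebra
$\bar K\otimes H$ embeds in $M_q(\bar K\otimes A)$, where $q=[H:A]$. Modulo a nilpotent ideal,
the latter is a matrix algebra over a commutative ring, so (i) holds.

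Assume (i). By Theorem~\ref{finite} and (F1), we may replace $H$ by $H_\fin$. Thus $H=H_\fin$
and $W=\{H,H\}$ is finite-dimensional. Let $N$ be the prime radical of $H$, which is locally
nilpotent. Since $\dim W<\infty$, there is a finite intersection $I$ of prime ideals such that
$W\cap I\subseteq N$. By Posner's theorem, each of the corresponding prime quotients embeds in
an algebra of finite dimension over a field. Consequently every subspace $X$ of $H$ has a
finite subset whose centralizer commutes with $X$ modulo $I$.

Choose $r$ such that $V^r(W)$ lies in the coradical, and put $T=V^r(H)$. Choose finite subsets
as above for $X=H$ and for $X=T$. Enclose the first in a finite-dimensional normal subspace
$C$ of $H$, and the second in a finite-dimensional subspace $D$ of $T$ that is normal in $T$.
Define
$$Z=Z_H(C),\qquad T_1=Z_T(D),\qquad A=ZT_1.$$
Then $A$ is a Hopf subalgebra, since $Z$ is normal. Modulo $I$, the algebra $Z$ is central and
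$T_1$ is commutative, so $\gamma^2(A)\subseteq I$. Hence
$$\{A,A\}\cap\omega(A)\subseteq W\cap I\subseteq N.$$
Thus $\omega(A')$ is a finitely generated subalgebra of $N$, and so it is nilpotent and
finite-dimensional.

It remains to show that $A$ has finite index. For this we may extend scalars to $\bar K$.
Write $T=T^0\#K[\Gamma]$. Then $\{T,T^0\}\subseteq V^r(W)\cap T^0=K$, so $T^0$ is central in
$T$. Every element of $\Gamma$ has finitely many conjugates, so some subgroup $\Gamma_1$ of
finite index centralizes $D$. Since $T_1\supseteq T^0K[\Gamma_1]$, the index $[T:T_1]$ is
finite.

Let $\pi\colon H\to Q=H\hq Z$ be the quotient map. The adjoint action on $C$ factors through
$Q$. A primitive element of $Q$ that annihilates $C$ generates a Hopf ideal that annihilates
$C$. By (F2), the preimage of this ideal is $H\omega(Z_1)$ for a Hopf subalgebra $Z_1$. Then
$Z_1$ centralizes $C$, so $Z_1\subseteq Z$ and the primitive element is zero. Hence the
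primitive elements of $Q$ embed in $\operatorname{End}(C)$, and Lemma~\ref{versch} shows that
$V^r(Q^0)$ has finite index in $Q^0$.

Now $\pi(T)=V^r(Q)$ contains $V^r(Q^0)$ and all the grouplike elements of $Q$. So it has
finite index in $Q$, and the same is then true of $\pi(T_1)=\pi(A)$. Since $A\supseteq Z$, we
obtain $[H:A]=[Q:\pi(A)]<\infty$.
\end{proof}

The following statement is Kochetov's conjecture \cite{Ko}, as formulated in
\cite[Section 3]{BW}. Its counterpart in characteristic $0$ was already known.

\begin{uncorollary}
Let $B$ be a connected cocommutative Hopf algebra over a perfect field of characteristic
$p>0$, such that $B^*$ has no nonzero nilpotent elements. Let a group $G$ act on $B$ by Hopf
automorphisms. Then $B\#K[G]$ satisfies a polynomial identity if and only if $B$ is
commutative and $G$ has a normal subgroup $G_1$ of finite index such that $G_1$ acts trivially
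on $B$ and $G_1'$ is a finite $p$-group.
\end{uncorollary}

\begin{proof}
For sufficiency, take $A=B\otimes K[G_1]$ in Theorem~\ref{PI}.

Conversely, suppose that $H=B\#K[G]$ satisfies a polynomial identity, and put $A=H_\fin$. A
functional on $B$ that vanishes on $V(B)$ has $p$th power zero, so $V(B)=B$. The image of $B$
in the finite-dimensional Hopf algebra $H\hq A$ is connected, and $V$ maps it onto itself, so
it equals $K$. By (F2), $A$ contains $B$, and it also contains a normal subgroup $G_2$ of
finite index in $G$. Since $\{A,B\}$ is a finite-dimensional subcoalgebra of $B$, for large
$r$ we have
$$\{V^r(A),B\}=V^r\{A,B\}=K.$$
As $V^r(A)$ contains $B$ and $G_2$, both centralize $B$. Finally, Theorem~\ref{PI} applied to
$K[G_2]$ gives a subgroup of finite index whose derived subgroup is a finite $p$-group. Let
$G_1$ be its normal core in $G$.
\end{proof}

\section{Nonmatrix identities}

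We now prove Theorem~\ref{nonmatrix}. Here $K$ is any field of characteristic $p>0$. We shall
use \cite[Proposition 2.1]{RW1}: a finitely generated algebra that satisfies a nonmatrix
identity has nilpotent commutator ideal. We also use Levitzki's theorem that a nil algebra of
bounded index is locally nilpotent.

The proof passes through the following condition.

\smallskip
$(*)$ \emph{The ideal $\omega(H')$ is locally nilpotent, and there exist a normal Hopf
subalgebra $A$ of finite index and a power $e$ of $p$ such that $\dim A'<\infty$ and}
$$(h\cdot a)^e\in\gamma^2(A)\qquad\text{for all }h\in\omega(H),\ a\in A.$$

\noindent
The $e$th power map is additive on $A/\gamma^2(A)$, so the last requirement need only be
checked on spanning sets. Hence $(*)$ is preserved by extension of scalars. It is also
preserved by tensor products, on taking $A=A_1\otimes A_2$.

The matrix embedding in the next proof comes from \cite[Lemma 2.2]{RW1}, which adapts a lemma
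of Passman.

\begin{lemma}\label{bounded}
If $(*)$ holds, then $\gamma^2(H)$ is nil of bounded index.
\end{lemma}

\begin{proof}
We may assume that $K=\bar K$. The subspace $\omega(A')$ is normal and nilpotent, so
$H\omega(A')$ is a nilpotent ideal. Passing to $H\hq A'$, we may assume that $A$ is
commutative.

Let $J$ be the ideal of $A$ generated by $\omega(H)\cdot A$. It is normal, and $x^e=0$ for all
$x\in J$. By (F1), $H$ is a free right $A$-module of some finite rank $q$. Left multiplication
embeds $H$ in $M_q(A)$, and carries the two-sided ideal $HJ$ into $M_q(J)$. For
$X\in M_q(J)$, the Cayley--Hamilton theorem gives $X^q=\sum_{i<q}c_iX^i$ with $c_i\in J$.
Taking $e$th powers yields $X^{qe}=0$. Thus $HJ$ is nil of bounded index.

Write $H=CA$ with $C$ a finite-dimensional subcoalgebra, and put $W=\{H,H\}$. Modulo $HJ$, the
subalgebra $A$ is central, so
$$\{ca,c'a'\}\equiv\varepsilon(aa')\{c,c'\}\qquad(c,c'\in C,\ a,a'\in A).$$
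Hence $W^+$ has finite-dimensional image in $H/HJ$. Since $\omega(H')$ is locally nilpotent,
$(W^+)^k\subseteq HJ$ for some $k$. By \eqref{powers}, $\gamma^2(H)^k\subseteq HJ$, and the
result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonmatrix}]
Plainly (iv) implies (i), and (i) implies (ii). As in \cite{RW1}, if $f(x_1,\dots,x_n)$ is a
nonmatrix identity of $\omega(H)$, then $f([x_1,y_1]z_1,\dots,[x_n,y_n]z_n)$ is one of $H$,
because every element of $M_2(K)$ has the form $[x,y]z$. So (ii) implies (i).

Assume (i); we verify $(*)$ with $A=H_\fin$. The ideal $\gamma^2(H)$ is locally nilpotent and
contains $\omega(H')$. By Theorem~\ref{finite}, $A$ has finite index and $A'$ is finitely
generated. Hence $\dim A'<\infty$. Write $H=C+H\omega(A)$, where $C$ is a subcoalgebra of
finite dimension $m$. The relatively free algebra of rank $3m$ in the variety of $H$ has
nilpotent commutator ideal. So $H$ satisfies an identity
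$$\Bigl(\sum_{i=1}^m[x_i,y_i]z_i\Bigr)^e=0,$$
with $e$ a power of $p$. Let $h\in\omega(H)$ and $a\in A$, and choose $c\in C$ congruent to
$h$ modulo $H\omega(A)$. Then $\varepsilon(c)=0$. Since $\gamma^2(A)$ is normal in $H$ and
contains $\omega(A)\cdot A$, we have
$$h\cdot a\equiv c\cdot a=\sum[c_1,a]S(c_2)\pmod{\gamma^2(A)}.$$
The sum can be written with $m$ terms, so its $e$th power is zero. This proves $(*)$, and
Lemma~\ref{bounded} gives (iv). As $\omega(H')\subseteq\gamma^2(H)$, condition (iii) holds as
well.

Finally, assume (iii), and let $e$ be a power of $p$ that bounds the nil index of
$\omega(H')$. For $h\in\omega(H)$ and $a\in A$, we have $h\cdot a=\sum\{h,a_1\}a_2$ with
$\{h,a_1\}\in A\cap\omega(H')$. Hence $(h\cdot a)^e\in\gamma^2(A)$. So $(*)$ holds, and (iv)
follows.
\end{proof}

\begin{uncorollary}
\begin{enumerate}
\item $H$ satisfies a nonmatrix identity if and only if $H$ satisfies a polynomial identity
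and $\omega(H')$ is nil of bounded index.
\item If two cocommutative Hopf algebras over $K$ satisfy nonmatrix identities, then so does
their tensor product.
\end{enumerate}
\end{uncorollary}

\begin{proof}
The conditions in (i) are necessary by Theorem~\ref{nonmatrix}. If they hold, then
Theorem~\ref{finite} and Levitzki's theorem give Theorem~\ref{nonmatrix}(iii) with
$A=H_\fin$. Part (ii) holds because $(*)$ is equivalent to the existence of a nonmatrix
identity.
\end{proof}

\section{Semigroup identities}

It remains to prove Theorems~\ref{Engel} and~\ref{omega}. In this section $K$ is infinite of
characteristic $p>0$, so every identity is preserved on tensoring with a commutative algebra.
Recall that $[x,{}_my]=[x,y^m]$ when $m$ is a power of $p$.

\subsection*{The Engel condition}

\begin{proof}[Proof of Theorem~\ref{Engel}]
Conditions (i) and (ii) are equivalent by \cite{RW2}.

Assume (ii), so that all $m$th powers are central for some power $m$ of $p$. Engel identities
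are nonmatrix. By the preceding corollary, $\gamma^2(H\otimes H)$ is nil, of index at most
some power $e$ of $p$. For $y\in H$, the element $\Delta(y)^m$ is congruent modulo this ideal
to the central element $\sum y_1^m\otimes y_2^m$. Therefore
$$\Delta(y^{me})=\sum y_1^{me}\otimes y_2^{me}.$$
So the elements $y^{me}$ generate a central Hopf subalgebra $Z$, and $\omega(H\hq Z)$ is nil
of index at most $me$. This is (iii).

Assume (iii), and let $q$ be a power of $p$ that bounds the nil indices of $\gamma^2(H)$ and
$\omega(H\hq Z)$. Let $\bar Z$ be the image of $Z$ in $\bar H=H/\gamma^2(H)$, and let
$\pi\colon\bar H\to\bar H\hq\bar Z$ be the quotient map. For $y\in\bar H$,
$$(1\otimes\pi)\Delta(y^q)=\sum y_1^q\otimes\varepsilon(y_2)^q=y^q\otimes1,$$
so $y^q\in\bar Z$ by (F2). Thus every $y\in H$ satisfies $y^q\in Z+\gamma^2(H)$, and hence
$y^{q^2}\in Z$. This gives (ii).
\end{proof}

\subsection*{Augmentation ideals}

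\begin{proposition}\label{quadratic}
Let $m$ be a power of $p$, and suppose that $\omega(H)$ satisfies $y^m[x,y^m]y^m=0$. Then
either $H$ satisfies $[x,y^m]=0$, or every $m$th power in $H/\gamma^2(H)$ is algebraic of
degree at most $2$ over $K$.
\end{proposition}

\begin{proof}
Put $R=H/\gamma^2(H)$, and denote images in $R$ by bars. The $R$-linear map $\theta$ defined
by $\theta(1\otimes h)=\sum\bar h_1\otimes h_2$ is an algebra automorphism of $R\otimes H$.
Its inverse is given by the same formula with $S(h_1)$ in place of $h_1$. For every $h\in H$,
$$\theta(1\otimes h-\bar h\otimes1)\in R\otimes\omega(H).$$
So the given identity holds on the elements $1\otimes h-\bar h\otimes1$. Take $x,y\in H$, and
put $z=y^m$ and $c=[x,z]$. We obtain
\begin{align*}
0&=(1\otimes z-\bar z\otimes1)(1\otimes c)(1\otimes z-\bar z\otimes1)\\
&=1\otimes zcz-\bar z\otimes(zc+cz)+\bar z^2\otimes c.
\end{align*}
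Hence $y^m$ is central whenever $1,\bar y^m,\bar y^{2m}$ are linearly independent.

Suppose that this independence holds for some $y_0$, and let $y\in H$ be arbitrary. Then it
holds for $y_0+\lambda y$ for all but finitely many $\lambda\in K$. So the polynomial
$[x,(y_0+\lambda y)^m]$ in $\lambda$ is zero. Its coefficient of $\lambda^m$ is $[x,y^m]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{omega}]
We may assume that $K=\bar K$. Suppose that $\omega(H)$ satisfies a semigroup identity and
that (i) fails. By \cite{RW2}, any algebra over an infinite field with a semigroup identity
satisfies $y^m[x,{}_my]y^m=0$ for some $m$. We may increase $m$ to a power of $p$. This
identity is nonmatrix, so $\gamma^2(H)$ is nil of bounded index.

By Proposition~\ref{quadratic}, all $m$th powers in $R=H/\gamma^2(H)$ have degree at most $2$.
In particular $R$ is algebraic. Its nilradical is therefore the intersection of the kernels of
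its characters, and it satisfies $y^{2m}=0$. There are at most two characters: otherwise three
of them would take distinct values on some $y$, and hence on $y^m$.

Let $N$ be the intersection of the kernels of the characters of $H$. We have shown that $N$ is
nil of bounded index and has codimension at most $2$. The codimension is $2$, since
$N=\omega(H)$ would imply (i). The characters form a group, so $N$ is a Hopf ideal. By (F2),
$N=H\omega(P)$ for a normal Hopf subalgebra $P$, and (ii) holds.

Conversely, (i) gives a semigroup identity $xy^m=y^mx$. Assume (ii). Then $P$ satisfies a
polynomial identity, and by Theorem~\ref{PI} so does $H$. The two-dimensional algebra $H\hq P$
is commutative, so $H'\subseteq P$. By Theorem~\ref{nonmatrix} and its corollary,
$\gamma^2(H)$ is nil of bounded index. The image of $N=H\omega(P)$ in $H/\gamma^2(H)$ is
generated by nilpotent elements of bounded index. Hence $N$ is nil, of index at most some
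power $e$ of $p$.

Let $y\in\omega(H)$. Since $\dim\omega(H)/N=1$, we have $y^2-\lambda y\in N$ for some
$\lambda\in K$. Thus $y^{2e}=\lambda^ey^e$, and for every $x$,
$$y^{2e}xy^e=\lambda^ey^exy^e=y^exy^{2e}.$$
So $\omega(H)$ satisfies a semigroup identity.
\end{proof}

\begin{uncorollary}
Let $G$ be a group and $L$ a restricted Lie algebra over $K$.
\begin{enumerate}
\item Suppose that $K[G]$ satisfies no Engel identity. Then $\omega(K[G])$ satisfies a
semigroup identity if and only if $K[G]$ satisfies a polynomial identity and $G$ has a
subgroup of index $2$ that is a $p$-group of finite exponent.
\item Suppose that $u(L)$ satisfies no Engel identity. Then $\omega(u(L))$ satisfies a
semigroup identity if and only if $p=2$, $u(L)$ satisfies a polynomial identity, and
$\bar K\otimes L$ has a restricted ideal of codimension $1$ that is $p$-nil of bounded index.
\end{enumerate}
\end{uncorollary}

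\begin{proof}
Over $\bar K$, the normal Hopf subalgebras $P$ of index $2$ correspond to the subgroups of
index $2$ in the first case. In the second they exist only when $p=2$, and correspond to the
restricted ideals of codimension $1$. So the conditions are necessary. If they hold, then
$\gamma^2(P)$ is nil of bounded index by \cite[Theorems 1.1 and 1.2]{RW1} and their
corollaries. Since $\omega(P)$ is generated by nilpotent elements of bounded index, it too is
nil of bounded index. Now apply Theorem~\ref{omega}.
\end{proof}

\section{Further comments}

For $K[G]$ and $u(L)$, the subalgebra in Theorem~\ref{PI}(ii) can be chosen normal, and the
field may be arbitrary. Neither is true in general. In both examples below $p>2$, and we use
the following observation. If a Hopf subalgebra $A$ contains $\sll(K)\subseteq u(\sll(K))$,
then so does $A'$, and so $\omega(A')$ is not nilpotent.

\begin{example}\label{e:normal}
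Inside the distribution algebra of $SL_2$ over a perfect field, let $T$ be the distribution
algebra of the diagonal torus, and put $H=u(\sll)T$. Then $T$ is commutative and has finite
index, so $H$ satisfies a polynomial identity. Since $T$ is connected and $V(T)=T$, its image
in any finite-dimensional quotient Hopf algebra is $K$. Hence every normal Hopf subalgebra of
finite index contains $T$. It therefore contains a nonzero ideal of $\sll$, and so all of
$\sll$.
\end{example}

\begin{example}\label{e:perfect}
Let $E$ be the function field of $SL_2$ over $\mathbb F_p$, let $g\in SL_2(E)$ be the generic
matrix, and put $K=E^p$. Let $\varphi$ be the endomorphism of the $K$-group $SL_2$ that raises
entries to the $p$th power. Then $\varphi(g)\in SL_2(K)$, and the finite $K$-schemes
$X_m=\varphi^{-1}(\varphi(g)^m)$ give a cocommutative Hopf algebra
$$H=\bigoplus_{m\in\mathbb Z}K[X_m]^*,\qquad\text{with}\qquad
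E\otimes H=u(\sll(E))\#E[\langle g\rangle].$$
It satisfies a polynomial identity, since $E[\langle g\rangle]$ has finite index.

Let $A$ be any Hopf subalgebra of finite index in $H$, and put $\mathfrak a=A\cap\sll(K)$.
Then $E\otimes A$ contains some $g^m$ with $m\ne0$, and $g^m$ normalizes $E\mathfrak a$. The
eigenvalues of $g$ are transcendental over $\mathbb F_p$ and conjugate over $E$. So the only
proper nonzero subalgebra of $\sll(E)$ normalized by $g^m$ is the line
$\mathfrak t=E(2g-\operatorname{tr}g)$. The ratio of the off-diagonal entries of $g$ is not a
$p$th power, so $\mathfrak t\cap\sll(K)=0$. Hence $\mathfrak a$ is $0$ or $\sll(K)$.

If $\mathfrak a=0$, then $E\otimes A$ is a group algebra, so $A\cap K[X_m]^*$ is
one-dimensional and $g^m\in SL_2(K)$. But then $2g^m-\operatorname{tr}g^m$ is a nonzero
element of $\mathfrak t\cap\sll(K)$. Thus $A\supseteq\sll(K)$, and Theorem~\ref{PI}(ii) fails
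over $K$.
\end{example}

The proof of Proposition~\ref{quadratic} does not use cocommutativity. With Samoilov's theorem
in place of Theorem~\ref{nonmatrix}, the proof of Theorem~\ref{omega} therefore gives a
criterion for an arbitrary Hopf algebra $H$ over an infinite field of characteristic $p$.
Namely, $\omega(H)$ satisfies a semigroup identity if and only if $H$ satisfies an Engel
identity or $\bar K\otimes H$ has an ideal of codimension $2$ that is nil of bounded index.

Our arguments are qualitative. For group algebras, the index and the dimension in
Theorem~\ref{PI}(ii) can be bounded in terms of the degree of the identity \cite{Pa1}. We have
not proved such a bound for general $H$.

\begin{thebibliography}{CLMR}

\bibitem[BP]{BP} Yu.~Bahturin and V.~Petrogradsky, \emph{Polynomial identities in smash
products}, J. Lie Theory \textbf{12} (2002), 369--395.

\bibitem[BW]{BW} Yu.~Bahturin and S.~Witherspoon, \emph{Delta sets and polynomial identities
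in pointed Hopf algebras}, arXiv:2101.09767.

\bibitem[Br]{Br} T.~C.~Brown, \emph{An interesting combinatorial method in the theory of
locally finite semigroups}, Pacific J. Math. \textbf{36} (1971), 285--289.

\bibitem[CLMR]{CLMR} M.~Curzio, P.~Longobardi, M.~Maj and D.~J.~S.~Robinson, \emph{A
permutational property of groups}, Arch. Math. \textbf{44} (1985), 385--389.

\bibitem[Ko]{Ko} M.~Kochetov, \emph{PI Hopf algebras of prime characteristic}, J. Algebra
\textbf{262} (2003), 77--98.

\bibitem[KLNY]{KLNY} S.~Kolb, M.~Lorenz, B.~Nguyen and R.~Yammine, \emph{On the adjoint
representation of a Hopf algebra}, arXiv:1905.03020.

\bibitem[Mo]{Mo} S.~Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional
Conference Series in Mathematics 82, Amer. Math. Soc., 1993.

\bibitem[Ne]{Ne} K.~Newman, \emph{A correspondence between bi-ideals and sub-Hopf algebras in
cocommutative Hopf algebras}, J. Algebra \textbf{36} (1975), 1--15.

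\bibitem[Pa1]{Pa1} D.~S.~Passman, \emph{Group rings satisfying a polynomial identity},
J. Algebra \textbf{20} (1972), 103--117.

\bibitem[Pa2]{Pa2} D.~S.~Passman, \emph{Enveloping algebras satisfying a polynomial identity},
J. Algebra \textbf{134} (1990), 469--490.

\bibitem[Pe]{Pe} V.~M.~Petrogradsky, \emph{Existence of identities in the restricted
enveloping algebra}, Mat. Zametki \textbf{49} (1991), 84--93.

\bibitem[Ra]{Ra} D.~E.~Radford, \emph{Pointed Hopf algebras are free over Hopf subalgebras},
J. Algebra \textbf{45} (1977), 266--273.

\bibitem[RW1]{RW1} D.~M.~Riley and M.~C.~Wilson, \emph{Group algebras and enveloping algebras
with nonmatrix and semigroup identities}, arXiv:math/9802043.

\bibitem[RW2]{RW2} D.~M.~Riley and M.~C.~Wilson, \emph{Associative algebras satisfying a
semigroup identity}, Glasgow Math. J. \textbf{41} (1999), 453--462.

\bibitem[Sa]{Sa} L.~M.~Samoilov, \emph{Radical of a relatively free associative algebra over
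fields of positive characteristic}, Sb. Math. \textbf{199} (2008), 707--753.

\end{thebibliography}

\end{document}
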